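\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=1.21in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}{\rm P}}

\begin{document}

\title{Concavity and the Fano condition for Hamiltonian $S^1$-manifolds of dimension $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lindsay and Panov that the minimum $M_{\min}$ of a Hamiltonian $S^1$-action on a symplectic Fano $6$-manifold $M$ is diffeomorphic to a point, a $2$-sphere or a del Pezzo surface, so that $\pi_1(M)=1$ and $c_1c_2(M)=24$. The main difficulty is to exclude a minimum of dimension $2$ and positive genus. We do this by showing that the volume of the reduced spaces, divided by the area of a fibre class, is a concave function of the level. This argument uses only Morse theory and localisation. When $\dim(M_{\min})=4$, the result follows from a single application of the theorem of Liu and Ohta--Ono.
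\end{abstract}

\tableofcontents

\section{Introduction}

A closed connected symplectic manifold $(M,\omega)$ is a \emph{symplectic Fano manifold} if the real cohomology classes $[\omega]$ and $c_1(M)$ are equal. Ohta and Ono \cite{OO} showed that in dimension $4$ such a manifold is diffeomorphic to a del Pezzo surface. For dimension $6$, Fine and Panov \cite{FP} proposed the following.

\begin{conjecture}\label{conj}
A symplectic Fano $6$-manifold that admits a non-trivial Hamiltonian $S^1$-action has the diffeomorphism type of a smooth Fano $3$-fold.
\end{conjecture}

Write $M_{\min}$ for the set where the Hamiltonian is smallest. The purpose of this article is to give a short proof of the next two results of Lindsay and Panov \cite[Theorem 1.2 and Corollary 1.3]{LP}.

\begin{theorem}\label{main}
For every non-trivial Hamiltonian $S^1$-action on a symplectic Fano $6$-manifold $M$, the submanifold $M_{\min}$ is diffeomorphic to a point, to $S^2$ or to a del Pezzo surface. Consequently $M$ is simply connected.
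\end{theorem}

\begin{corollary}\label{chern}
Under the same hypotheses, $c_1c_2(M)=24$.
\end{corollary}

Most of \cite{LP} is spent on showing that $M_{\min}$ is not a surface of positive genus. For this, Lindsay and Panov resolve the singularities of the reduced spaces, find spheres in the resolutions by Seiberg--Witten theory, and assemble the spheres into an invariant symplectic hypersurface of $M$. A case analysis based on toric del Pezzo surfaces completes their proof. We know of no other proof of Theorem \ref{main} in full generality. When the action extends to an effective Hamiltonian $T^2$-action, Sabatini and Sepe \cite{SS} obtained simple connectivity and Corollary \ref{chern} without Seiberg--Witten theory, using the Duistermaat--Heckman function. For GKM actions, Conjecture \ref{conj} was proved by Charton and Kessler \cite{CK}.

\subsection{Concavity and the proof of Theorem \ref{main}}

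The normal bundle of a fixed surface in a Hamiltonian $S^1$-manifold of dimension $6$ is a sum of two invariant complex line bundles. We refer to their weights and degrees as the \emph{weights} and \emph{degrees} of the surface.

\begin{definition}
Let $\Sigma$ be a fixed surface with weights $k,-l$, where $k,l>0$, and corresponding degrees $n_+,n_-$. Its \emph{reduced self-intersection} is
$$s(\Sigma)=ln_++kn_-.$$
\end{definition}

Our main tool is an inequality for which the Fano condition is not needed. Here $H$ is the Hamiltonian and $\omega(\Sigma)$ is the area of $\Sigma$.

\begin{theorem}\label{slope}
Let $M$ be a closed connected Hamiltonian $S^1$-manifold of dimension $6$ whose minimum is a surface of positive genus, with weights $w_1,w_2$ and degrees $n_1,n_2$. Assume that $s(\Sigma)\ge0$ for each non-extremal fixed surface $\Sigma$ of positive genus. Then the affine function
$$\ell(t)=2\,\omega(M_{\min})-(t-H_{\min})\Big(\frac{n_1}{w_1}+\frac{n_2}{w_2}\Big)$$
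is positive on $(H_{\min},H_{\max})$.
\end{theorem}

Just above $H_{\min}$ the reduced space $(M_t,\omega_t)$ is a sphere bundle over $M_{\min}$, and $\ell(t)$ is the ratio of $V(t)=\int_{M_t}\omega_t^2$ to the area $A(t)$ of a fibre. Both $V$ and $A$ are defined cohomologically at all levels. We show that $V/A$ is positive and concave, so that $\ell\ge V/A>0$.

\begin{proposition}\label{selfint}
In a symplectic Fano $6$-manifold with a Hamiltonian $S^1$-action, every non-extremal fixed surface $\Sigma$ of positive genus has $s(\Sigma)>0$.
\end{proposition}

Thus Theorem \ref{slope} applies in the Fano case. The resulting inequality, taken at a single level, contradicts localisation on at most two isotropy $4$-manifolds. No classification of the isolated fixed points, the fixed spheres or the maximum is needed. We also do not need the invariant hypersurface of \cite{LP}, and we do not reprove its existence.

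{\bf The $4$-dimensional input.} Seiberg--Witten theory enters only when $\dim(M_{\min})=4$, through Theorem \ref{LOO} applied to the smooth manifold $M_{\min}$. Some result of this kind is unavoidable, since Theorem \ref{main} for products $X\times S^2$ contains the theorem of Ohta and Ono quoted above.

{\bf Relation to earlier work.} Several ingredients are taken from \cite{LP}: the use of the weight sum formula, the convergence $[\omega_t]\to c_1(M_{\min})$ in Section \ref{dim4}, the fibre class together with the condition $b^+=1$, and the application of Karshon's inequality \cite{Ka} to isotropy $4$-manifolds. Each is proved here in the form that we need. The closest precedent for Theorem \ref{slope} is the work of Lin \cite{Lin}, who derived $b^+(M_t)=1$ from Metzler's wall-crossing formulas \cite{Me} and deduced that $\log V$ is concave. What we add is the use of the ratio $V/A$, which is affine near the minimum, and the control of its wall-crossing by Proposition \ref{selfint}.

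{\bf Outline of the paper.} Section \ref{prelim} states the standard results on which we rely. Section \ref{dim4} treats a minimum of dimension $4$. Theorem \ref{slope} is proved in Section \ref{concavity} and Proposition \ref{selfint} in Section \ref{surfaces}. They are combined in Section \ref{final}.

\section{Preliminaries}\label{prelim}

Everything in this section is known. Cohomology has real coefficients, and $(M,\omega)$ is a closed connected symplectic $6$-manifold with a non-trivial Hamiltonian action of $S^1=\R/\Z$. Dividing by the kernel, we assume that the action is effective.

\subsection{Hamiltonian circle actions}

The following facts hold in all dimensions; see \cite{Ki} and \cite[Section 2]{To}. Each component $F$ of the fixed set is a symplectic submanifold, and in normal coordinates $H=H(F)+\pi\sum w_i|z_i|^2$. The non-zero integers $w_i$ are the \emph{weights} at $F$. They have no common factor because the action is effective. The normal bundle splits as $N_F=N_F^+\oplus N_F^-$ according to their signs.

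The function $H$ is a perfect Morse--Bott function with even indices. Its only local minimum and maximum are the connected submanifolds $M_{\min}$ and $M_{\max}$, which we call \emph{extremal}. Perfection of $H$ and $-H$ gives
\begin{equation}\label{b1}
b_1(M_{\min})=b_1(M)=b_1(M_{\max}).
\end{equation}
A non-extremal component has weights of both signs, so in dimension $6$ it is a point or a surface.

\subsection{Localisation results}

Let $x$ be the standard generator of $H^2_{S^1}({\rm pt})$, so that $H^*_{S^1}(F)=H^*(F)[x]$ for a fixed component $F$. A line bundle $L\to F$ of weight $w$ has equivariant Euler class $e(L)=c_1(L)+wx$. The equivariant symplectic class $u\in H^2_{S^1}(M)$ restricts to $[\omega|_F]-H(F)x$. For $t\in\R$ we put $u_t=u+tx$, so that
$$u_t|_F=[\omega|_F]+(t-H(F))x.$$

\begin{theorem}[\cite{AB,BV}]\label{ABBV}
Let $X$ be a closed Hamiltonian $S^1$-manifold and let $\alpha\in H^*_{S^1}(X)$ have degree less than $\dim X$. Then $\sum_F\int_F\alpha/e(N_F)=0$, where $F$ runs over the fixed components of $X$.
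\end{theorem}

\begin{theorem}[{\cite{Ki}, see \cite[Section 2]{To}}]\label{kirwan}
Let $F$ be a fixed component of $M$ and let $\xi\in H^i(F)$. There is a homogeneous class in $H^*_{S^1}(M)$ that restricts to $\xi\, e(N_F^-)$ on $F$ and to zero on every other fixed component $F'$ with $H(F')\le H(F)$. The same holds with $N_F^+$ and $H(F')\ge H(F)$.
\end{theorem}

Each fixed component defines a real symmetric bilinear form on $H^2_{S^1}(M)$,
$$q_F(\alpha,\beta)=x\int_F\frac{\alpha\beta}{e(N_F)},$$
and $\sum_Fq_F=0$ by Theorem \ref{ABBV}. Write $\alpha_F\in\R$ for the coefficient of $x$ in $\alpha|_F$. For a point $p$ with weights $w_1,w_2,w_3$, and a surface $\Sigma$ with weights $w_1,w_2$ and degrees $n_1,n_2$, expanding $1/e(N_F)$ gives
\begin{align}
q_p(\alpha,\beta)&=\frac{\alpha_p\beta_p}{w_1w_2w_3},\label{qpoint}\\
q_\Sigma(\alpha,\beta)&=\frac1{w_1w_2}\left(\alpha_\Sigma\int_\Sigma\beta+\beta_\Sigma\int_\Sigma\alpha-\alpha_\Sigma\beta_\Sigma\Big(\frac{n_1}{w_1}+\frac{n_2}{w_2}\Big)\right).\label{qsurface}
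\end{align}

{\bf The weight sum formula.} Suppose that $M$ is Fano. Then $u-c_1^{S^1}(M)$ vanishes in $H^2(M)$, so it is a multiple of $x$. In this case we always add a constant to $H$ to make $u=c_1^{S^1}(M)$. Restricting to a point of a fixed component $F$ with weights $w_i$, we get
\begin{equation}\label{wsum}
H(F)=-\sum_iw_i.
\end{equation}
In particular the critical values of $H$ are integers, and $H_{\min}<0<H_{\max}$.

\subsection{The Duistermaat--Heckman function}

For $t\in(H_{\min},H_{\max})$ define
$$V(t)=\sum_{H(F)<t}q_F(u_t,u_t).$$

\begin{theorem}[\cite{DH,Kal}]\label{DHthm}
The push-forward of the measure $\omega^3/3!$ by $H$ has density $V/2$. If $t$ is a regular value and $(M_t,\omega_t)$ is the reduced space $H^{-1}(t)/S^1$, then $V(t)=\int_{M_t}\omega_t^2$.
\end{theorem}

\begin{lemma}\label{Vpos}
The function $V$ is continuous and strictly positive on $(H_{\min},H_{\max})$.
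\end{lemma}

\begin{proof}
Let $c\in(H_{\min},H_{\max})$. By (\ref{qpoint}) and (\ref{qsurface}), $q_F(u_c,u_c)=0$ whenever $H(F)=c$. This gives continuity. The level $H^{-1}(c)$ separates $M$ and the fixed set has codimension at least $2$, so this level contains a non-fixed point. Near that point $H$ is a submersion. Hence the density $V/2$ is bounded below by a positive constant near $c$.
\end{proof}

\subsection{Rational and ruled surfaces}

\begin{theorem}[Liu \cite{Liu}, Ohta--Ono \cite{OO}]\label{LOO}
A closed connected symplectic $4$-manifold $(B,\omega)$ with $c_1(B)\cdot[\omega]>0$ is diffeomorphic, preserving orientation, to a blow-up at $m\ge0$ points of $\CP^2$ or of an $S^2$-bundle over a closed oriented surface.
\end{theorem}

\section{Proof of Theorem \ref{main} in the case $\dim(M_{\min})=4$}\label{dim4}

\begin{proposition}\label{four}
If $M$ is Fano and $B=M_{\min}$ has dimension $4$, then $B$ is diffeomorphic to a del Pezzo surface.
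\end{proposition}

\begin{proof}
The only weight at $B$ is $1$. By (\ref{wsum}), $H_{\min}=-1$ and all values in $(-1,0)$ are regular. The normal form near $B$ and the Duistermaat--Heckman theorem \cite{DH} identify the reduced forms at these levels with a path of symplectic forms $\omega_t$ on $B$ starting at $\omega|_B$, with
$$[\omega_t]=[\omega|_B]-(t+1)c_1(N_B)=c_1(B)-t\,c_1(N_B).$$
The second equality is the Fano condition. All forms in the path have the same first Chern class $c_1(B)$. Letting $t\to0$ and using Lemma \ref{Vpos}, we find
$$c_1(B)^2=V(0)>0.$$
Hence $c_1(B)\cdot[\omega_t]>0$ for $t$ close to $0$, and Theorem \ref{LOO} applies to $(B,\omega_t)$.

For the manifolds in that theorem, $c_1^2=2\chi+3\sigma$ equals $9-m$ or $8(1-g)-m$ respectively, where $g$ is the genus of the base. Since it is positive, $B$ is diffeomorphic to $S^2\times S^2$ or to $\CP^2$ blown up at no more than $8$ points.
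\end{proof}

\section{Hamiltonian $6$-manifolds with $2$-dimensional minimum: concavity}\label{concavity}

In this section $M$ satisfies the hypotheses of Theorem \ref{slope}.

\subsection{The Hodge index property}

List the fixed components as $F_0=M_{\min},F_1,\ldots,F_r=M_{\max}$ so that $H(F_j)$ is non-decreasing, and put
$$Q_j=\sum_{i\le j}q_{F_i}=-\sum_{i>j}q_{F_i}\qquad(0\le j<r).$$
These forms on $H^2_{S^1}(M)$ take the place of the intersection forms of the reduced spaces. If $0<j<r$ and $F_j$ has exactly one positive weight, Theorem \ref{kirwan} provides a class $\beta_j\in H^2_{S^1}(M)$ that vanishes on $F_i$ for $i>j$ and satisfies
\begin{equation}\label{beta}
\beta_j|_{F_j}=e(N^+_{F_j}),\qquad Q_j(\beta_j,\,\cdot\,)=0.
\end{equation}
For a possibly degenerate symmetric bilinear form $Q$, let $b^+(Q)$ be the largest dimension of a positive definite subspace.

\begin{lemma}\label{hodge}
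We have $b^+(Q_j)\le1$ for $0\le j<r$.
\end{lemma}

\begin{proof}
Let $K_j$ be the hyperplane $\{\alpha:\alpha_{F_j}=0\}$. By (\ref{qpoint}) and (\ref{qsurface}), the restriction of $q_{F_j}$ to $K_j$ is zero. In particular $b^+(Q_0)\le1$.

Let $0<j<r$. If $F_j$ has two positive weights, then it is a point with one negative weight, and $q_{F_j}$ is negative semi-definite. Otherwise (\ref{beta}) gives a vector in the kernel of $Q_j$ that is not in $K_j$, so
$$b^+(Q_j)=b^+(Q_j|_{K_j})=b^+(Q_{j-1}|_{K_j}).$$
In both cases $b^+(Q_j)\le b^+(Q_{j-1})$.
\end{proof}

\subsection{The fibre class}

Since $M_{\min}$ has positive genus, it carries two classes of degree $1$ whose product has integral $1$. By Theorem \ref{kirwan} they extend to classes $\xi,\eta\in H^1_{S^1}(M)$. We call $f=\xi\eta$ the \emph{fibre class}. As $H^1_{S^1}(F)=H^1(F)$, we have $f_F=0$ for every fixed component $F$, and $f$ restricts to zero on fixed points and fixed spheres. By (\ref{qpoint}) and (\ref{qsurface}), $Q_j(f,f)=0$ for all $j<r$.

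The next statement is the usual consequence of the Hodge index property.

\begin{corollary}\label{cone}
Let $Q=Q_j$ with $j<r$, and suppose that $Q(v,f)\ne0$ for some $v$. Then $Q(z,z)\le0$ for every $z$ with $Q(z,f)=0$.
\end{corollary}

\begin{proof}
Suppose that $Q(z,z)>0$. Add to $v$ a multiple of $z$ to make $Q(v,z)=0$, and then a multiple of $f$ to make $Q(v,v)>0$. Now $v$ and $z$ span a positive definite plane, contradicting Lemma \ref{hodge}.
\end{proof}

For $t\in(H_{\min},H_{\max})$ define the area of the fibre class by
$$A(t)=\sum_{H(F)<t}q_F(u_t,f).$$
An isolated fixed point at a level $c<t$ contributes a multiple of $(t-c)^2$ to $V(t)$ and nothing to $A(t)$. A surface $\Sigma$ at level $c<t$, with weights $w_1,w_2$ and degrees $n_1,n_2$, contributes
\begin{equation}\label{contrib}
\frac{t-c}{w_1w_2}\left(2\,\omega(\Sigma)-(t-c)\Big(\frac{n_1}{w_1}+\frac{n_2}{w_2}\Big)\right)\ \text{ to }V(t),\qquad \frac{t-c}{w_1w_2}\int_\Sigma f\ \text{ to }A(t).
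\end{equation}
So $A$ is continuous and piecewise affine. Just above $H_{\min}$ only $M_{\min}$ contributes, and there $A>0$ and $V/A=\ell$.

\subsection{Proof of Theorem \ref{slope}}

\begin{proof}
Let $T\le H_{\max}$ be maximal such that $A>0$ on $(H_{\min},T)$. We show that the continuous, piecewise smooth function $R=V/A$ is concave on this interval.

{\it Step 1: regular values.} Between two consecutive critical values we have $V(t)=Q(u_t,u_t)$ and $A(t)=Q(u_t,f)$, where $Q$ is one of the $Q_j$. Thus
$$V'=2Q(u_t,x),\qquad V''=2Q(x,x),\qquad A'=Q(x,f),\qquad A''=0.$$
The class $z=Ax-A'u_t$ satisfies $Q(z,f)=0$. By Corollary \ref{cone},
$$R''=\frac{A^2V''-2AA'V'+2(A')^2V}{A^3}=\frac{2Q(z,z)}{A^3}\le0.$$

{\it Step 2: critical values.} Let $c\in(H_{\min},T)$ be a critical value, and write $V=V(c)$ and $A=A(c)$. Both are positive. The jump $R'(c^+)-R'(c^-)$ is a sum over the fixed components at level $c$. Isolated points contribute zero. By (\ref{contrib}), a surface $\Sigma=F_j$ with weights $k,-l$ contributes
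\begin{equation}\label{jump}
\frac{\delta V-2A\,\omega(\Sigma)}{klA^2},\qquad\text{where }\delta=\int_\Sigma f.
\end{equation}
We claim that this is at most zero. The claim is clear if $\delta\le0$, so let $\delta>0$. Then $\Sigma$ has positive genus, and $s(\Sigma)\ge0$ by hypothesis.

Put $Q=Q_{j-1}$. The contributions (\ref{contrib}), and those of isolated points, vanish at their own level, so $Q(u_c,u_c)=V$ and $Q(u_c,f)=A$. Let $n_+,n_-$ be the degrees of $\Sigma$ and put $\gamma=l\beta_j$, so that $\gamma_\Sigma=kl$ and $\int_\Sigma\gamma=ln_+$. By (\ref{beta}) and (\ref{qsurface}), for every $\alpha$ we have
$$Q(\gamma,\alpha)=-q_\Sigma(\gamma,\alpha)=\int_\Sigma\alpha+\frac{n_-}{l}\,\alpha_\Sigma.$$
In particular
$$Q(\gamma,u_c)=\omega(\Sigma),\qquad Q(\gamma,f)=\delta,\qquad Q(\gamma,\gamma)=s(\Sigma).$$
The class $z=A\gamma-\delta u_c$ therefore satisfies $Q(z,f)=0$, and Corollary \ref{cone} gives
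$$0\ge Q(z,z)=A^2s(\Sigma)+\delta\big(\delta V-2A\,\omega(\Sigma)\big).$$
Since $s(\Sigma)\ge0$ and $\delta>0$, the quantity (\ref{jump}) is at most zero.

{\it Step 3: conclusion.} By Steps 1 and 2, $R$ is concave. It equals the affine function $\ell$ near $H_{\min}$, so $0<R\le\ell$ on $(H_{\min},T)$. If $T<H_{\max}$, then $A(T)=0$, and the inequality $V\le\ell A$ gives $V(T)\le0$ by continuity. This contradicts Lemma \ref{Vpos}. Hence $T=H_{\max}$, and $\ell>0$ on $(H_{\min},H_{\max})$.
\end{proof}

\section{Fixed surfaces of positive genus in symplectic Fano $6$-manifolds}\label{surfaces}

From now on $M$ is Fano and (\ref{wsum}) holds. A fixed surface $\Sigma$ of genus $g>0$ with degrees $n_1,n_2$ then satisfies
\begin{equation}\label{adj}
0<\omega(\Sigma)=2-2g+n_1+n_2\le n_1+n_2.
\end{equation}
The two inequalities in the next lemma are standard for Hamiltonian $S^1$-manifolds of dimension $4$; compare \cite{Ka}.

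\begin{lemma}\label{isotropy}
Let $\Sigma$ be a fixed surface of positive genus with weights $w_1,w_2$ and degrees $n_1,n_2$, and suppose that $|w_2|>1$. Then there are an integer $h\ge1$ and a fixed surface $\Sigma'$ of the same genus, with a weight $-w_2$ of degree $n'$, such that
$$H(\Sigma')=H(\Sigma)+hw_2,\qquad n_2+n'\le0,\qquad hn_2<\omega(\Sigma).$$
\end{lemma}

\begin{proof}
Let $k=|w_2|$ and let $X$ be the component of $M^{\Z_k}$ containing $\Sigma$. As $w_1$ and $w_2$ are coprime, $X$ is a closed symplectic $4$-manifold. The function $K=(H-H(\Sigma))/w_2$ generates an effective circle action on $X$, with minimum $\Sigma$ of weight $1$ and normal degree $n_2$. By (\ref{b1}) applied to $X$, the maximum $\Sigma'$ of $K$ is a surface of the same genus. It has weight $-1$ for this action, and hence weight $-w_2$ for the original one. Put $h=K(\Sigma')>0$. The $\Z_k$-representation $T_pM$ is independent of $p\in X$, so the sums of the weights at $\Sigma$ and $\Sigma'$ are congruent modulo $k$. By (\ref{wsum}), $h$ is an integer.

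Every other fixed point $p\in X$ is isolated, with weights $a_p,-b_p$, where $a_p,b_p>0$. Apply Theorem \ref{ABBV} on $X$ to the class $1$ and to the equivariant symplectic class of the Hamiltonian $K-h$. This gives
$$n_2+n'=-\sum_p\frac1{a_pb_p}\le0,\qquad \omega(\Sigma)-hn_2=\omega(\Sigma')+\sum_p\frac{h-K(p)}{a_pb_p}>0,$$
as required.
\end{proof}

\begin{corollary}\label{other}
If one weight of a fixed surface of positive genus has modulus greater than $1$, then the degree corresponding to the other weight is positive.
\end{corollary}

\begin{proof}
In the notation of Lemma \ref{isotropy}, $n_2<\omega(\Sigma)/h\le\omega(\Sigma)\le n_1+n_2$ by (\ref{adj}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{selfint}]
Let $\Sigma$ have weights $k,-l$ and degrees $n_+,n_-$. Reversing the action if necessary, assume that $k\ge l$. We have
$$s(\Sigma)=l(n_++n_-)+(k-l)n_-.$$
The first term is positive by (\ref{adj}). The second is zero if $k=l$. If $k>l$, then $k>1$, and it is positive by Corollary \ref{other}.
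\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{chern}}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
The submanifold $M_{\min}$ is connected and symplectic, of dimension $0$, $2$ or $4$. By Proposition \ref{four}, it remains to rule out that $\Sigma=M_{\min}$ is a surface of genus $g>0$. Suppose that it is, with weights $0<w_1\le w_2$ and degrees $n_1,n_2$.

By (\ref{wsum}), $H_{\min}=-w_1-w_2<0<H_{\max}$. Proposition \ref{selfint} allows us to apply Theorem \ref{slope} at $t=0$. Substituting $\omega(\Sigma)$ from (\ref{adj}), we obtain
$$0<\ell(0)=4-4g+(w_2-w_1)\Big(\frac{n_2}{w_2}-\frac{n_1}{w_1}\Big).$$
Hence $w_2>w_1$ and $n_2/w_2>n_1/w_1$. As $w_2>1$, Corollary \ref{other} gives $n_1>0$, and so $n_2>n_1>0$.

Take $\Sigma'$, $h$ and $n'$ from Lemma \ref{isotropy}. Then
$$hn_2<\omega(\Sigma)\le n_1+n_2<2n_2,$$
so $h=1$ and $H(\Sigma')=-w_1$. One weight at $\Sigma'$ is $-w_2$, and by (\ref{wsum}) the other is $w_1+w_2>1$. Corollary \ref{other} applied to $\Sigma'$ now gives $n'>0$. This contradicts $n_2+n'\le0$.

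Thus $M_{\min}$ is as claimed, and in particular simply connected. All other critical submanifolds of $H$ have index at least $2$, so $\pi_1(M_{\min})\to\pi_1(M)$ is onto (it is in fact an isomorphism \cite{Li}). Hence $M$ is simply connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chern}]
We argue as in \cite{LP}. The Hirzebruch genus satisfies $\chi_y(M)=\sum_F(-y)^{d_F}\chi_y(F)$, where $d_F$ is the number of negative weights at $F$; see \cite{F}. At $y=0$ this says that the Todd genus $c_1c_2(M)/24$ of $M$ equals that of $M_{\min}$. The latter is $1$ in each case of Theorem \ref{main}.
\end{proof}

\end{document}
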